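\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\E}{\mathbb E}
\newcommand{\sE}{\mathsf E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[Optimal boundary control at high Reynolds number]{Optimal boundary control of stochastic Newtonian fluids at high Reynolds number: the inviscid limit and a viscous gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limit, as the viscosity $\nu$ vanishes, of the velocity tracking problem for the 2D stochastic Navier--Stokes equations controlled by injection and suction under Navier-slip conditions. The controls are arbitrary adapted processes with values in a compact set. The optimal costs converge, but in general not to the optimal cost for the Euler equations. Their limit is the minimum of an effective inviscid problem with a larger control set, which we compute from a one-dimensional boundary layer. The Euler problem gives the correct answer for controls whose rate of change is $o(1/\nu)$, and this threshold is sharp: in an annulus, travelling waves of frequency $1/\nu$ achieve a cost strictly below that of every inviscid control.
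\end{abstract}

\maketitle
\tableofcontents

\textit{Mathematics Subject Classification (2020)}: 60H15, 76D55, 93E20, 35B25, 49J45.

\medskip
\textit{Key words}: Stochastic Navier--Stokes equations, Navier-slip conditions, boundary control, inviscid limit, boundary layer, relaxation.

\section{Introduction}

Blowing and suction through the walls is one of the main practical ways of acting on a flow. For deterministic fluids the resulting optimal control problems are well developed, see \cite{CC18} and its references. For randomly forced fluids most results concern distributed controls, see for instance \cite{BT}. Stochastic boundary control was taken up by Chemetov and Cipriano. They proved the existence of optimal controls in a compact admissible set \cite{CC24}, and derived first-order optimality conditions when the viscosity is large relative to the noise \cite{CC25}. They chose Navier-slip conditions because these survive the inviscid limit and should therefore suit the control of turbulent flows. This raises the question studied here: what becomes of the optimal control problem when the Reynolds number tends to infinity?

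For \emph{fixed} boundary data much is known. Along subsequences, Navier-slip flows through permeable walls converge to Euler flows that keep the slip condition on the inflow region \cite{CC13,CC14}. Stochastic flows with impermeable walls are treated in \cite{CT}, and Dirichlet conditions with injection and suction in \cite{TW,MWW}. These results do not answer the question, since optimal controls depend on the viscosity. The limit of large friction in a control problem is studied in \cite{GT}. We know of no earlier result on the limit of vanishing viscosity in the present control problem, even without noise.

Let $\OO\subset\R^2$ be a bounded connected open set with smooth boundary $\Gamma$. The state equation is
\begin{equation}\label{NS}
\left\{
\begin{array}{ll}
dy=(\nu\Delta y-(y\cdot\nabla)y-\nabla\pi)\,dt+G(t,\mathbb Py)\,dW_t,\quad \operatorname{div}y=0&\text{in }\OO_T,\\[1mm]
y\cdot n=a,\qquad [2D(y)n+\alpha y]\cdot\tau=b&\text{on }\Gamma_T,\\[1mm]
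\mathbb Py(0)=u_0&\text{in }\OO.
\end{array}\right.
\end{equation}
Here $\OO_T=(0,T)\times\OO$, $\Gamma_T=(0,T)\times\Gamma$, $D(y)$ is the symmetric gradient and $\mathbb P$ is the Leray projection. The vector $n$ is the outer normal, $\tau=n^\perp$, and $\alpha$ is the friction coefficient. The control $c=(a,b)$ is any progressively measurable process with values in a compact set $\UU$ of boundary profiles. Its cost is
\begin{equation}\label{cost}
J^\nu(c)=\frac12\,\E\int_{\OO_T}|y-y_d|^2+\frac12\,\E\int_{\Gamma_T}(\lambda_1a^2+\lambda_2b^2),\qquad v^\nu=\inf_cJ^\nu(c).
\end{equation}
Let $J^0$ and $v^0$ be the same quantities for the Euler equations, with the slip condition imposed where $a<0$. One expects that $v^\nu\to v^0$. We prove that this is false in general, and we find the true limit.

\begin{itemize}
\item[(i)] The values $v^\nu$ converge to the minimum $v^*$ of an \emph{effective} control problem for the stochastic Euler equations. In that problem the incoming vorticity flux is an additional control, restricted by the cell formula \eqref{cell}. Almost optimal flows converge along subsequences to optimal effective flows (Theorem \ref{main}).
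\item[(ii)] We have $J^\nu(c)-J^0(c)\to0$ uniformly over controls whose Lipschitz constant in time is $o(1/\nu)$ (Theorem \ref{slow}).
\item[(iii)] In an annulus with two actuators, for every admissible noise there are targets with $v^*<v^0$. The gain is obtained by controls with Lipschitz constant $\Lambda/\nu$, where $\Lambda>0$ is arbitrarily small (Theorem \ref{gap}).
\end{itemize}

The mechanism is a phase shift. At an inflow wall the vorticity has a layer of thickness $\nu$, which responds in a time of order $\nu$. If the control oscillates on this time scale, the rate at which fluid enters and stays is out of phase with the injection. A travelling wave then produces a mean flux of vorticity of order one. Pumping by travelling waves of blowing and suction is familiar at finite Reynolds number \cite{MKSK,HF}. Describing a singular limit through averages of fast controls is a known idea for ordinary differential equations \cite{AG}.

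We also need pathwise uniqueness for the limit equation. The theorems of Yudovich \cite{Y64}, Weigant--Papin \cite{WP} and Noisette--Sueur \cite{NS} are deterministic and restrict the geometry of the inflow region, which for us is chosen by the controller. We therefore prove the required version. It combines Yudovich's logarithmic argument \cite{Y63} with a bound on the variation of test functions, in the spirit of \cite{BLN}.

The paper is arranged as follows. Section \ref{s2} fixes the setting and Section \ref{s3} gives estimates independent of $\nu$. Section \ref{s4} treats the cell problem. Section \ref{s5} formulates the effective problem and proves uniqueness of its state. Section \ref{s6} contains the passage to the limit. Statements (i) and (ii) are proved in Section \ref{s7}, and (iii) in Section \ref{s8}.

\section{Functional setting and the state equation}\label{s2}

We write $(\cdot,\cdot)$ for the product of $L^2(\OO)$, and set $a^\pm=\max(\pm a,0)$, $y^\perp=(-y_2,y_1)$ and $y_\tau=y\cdot\tau$. The curvature is defined by $\partial_\tau n=\kappa\tau$. We fix a smooth function $d$ on $\R^2$ with bounded gradient. It is positive in $\OO$, negative outside $\overline\OO$, and equal to the signed distance near $\Gamma$.

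Let $H$ be the space of divergence free $L^2$ fields tangent to $\Gamma$, and $V=H\cap H^1$. The curl free elements of $H$ are smooth and form a finite-dimensional space, with orthogonal projection $\Pi$. If $\int_\Gamma a=0$, we denote by $\NN a$ the gradient of the harmonic function with normal derivative $a$. It is orthogonal to $H$. We shall use the norms
\[
\|y\|_{LL}=\|y\|_\infty+\sup_{x\neq x'}\frac{|y(x)-y(x')|}{|x-x'|\,(1+\log^+|x-x'|^{-1})},
\]
\[
\|\xi\|_*=\sup\{(\xi,\phi):\ \phi\in C_c^\infty(\R^2),\ \|\phi\|_{W^{1,1}(\R^2)}\le1\}.
\]
By extension, $|(\xi,\phi)|\le C\|\xi\|_*\|\phi\|_{W^{1,1}(\OO)}$.

\begin{lemma}
Let $w\in H$ with $\xi=\curl w\in L^\infty$, and put $N(w)=\|\xi\|_*+\|\Pi w\|_2$. For $a\in C^1(\Gamma)$ of mean zero and $0<\eps\le1/e$,
\begin{gather}
\|w+\NN a\|_{W^{1,4}}+\|w+\NN a\|_{LL}\le C(\|\xi\|_\infty+\|w\|_2+\|a\|_{C^1}),\label{LL}\\
\|w\|_2\le CN(w),\qquad \|w\|_\infty\le C\big(N(w)\log\tfrac1\eps+\eps\|\xi\|_\infty\big).\label{log}
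\end{gather}
\end{lemma}

\begin{proof}
We have $w=\nabla^\perp\Delta^{-1}\xi+\Pi w$, with the Dirichlet Laplacian. For $a=0$, \eqref{LL} is the classical estimate for this formula. In general, $a$ is the normal trace of a divergence free field $Y$ with $\|Y\|_{W^{1,\infty}}\le C\|a\|_{C^1}$. To construct $Y$, remove the fluxes through the components of $\Gamma$ by fixed smooth fields, and extend a primitive of what remains as a stream function. Then apply the case $a=0$ to $\NN a-Y\in H$.

The first bound in \eqref{log} follows from $H^1_0\subset W^{1,1}$. The kernel of $\nabla^\perp\Delta^{-1}$ and its gradient in $x'$ are $O(|x-x'|^{-1})$ and $O(|x-x'|^{-2})$. Cutting it off smoothly at distance $\eps$ from $x$ leaves a function of $W^{1,1}$ norm $O(\log\frac1\eps)$ and a remainder of $L^1$ norm $O(\eps)$. This gives the second bound.
\end{proof}

The following assumptions hold throughout the paper.
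\begin{itemize}
\item[(A1)] $\UU$ is a nonempty compact subset of $C^1(\Gamma)\times C(\Gamma)$, and $\int_\Gamma a=0$ for all $(a,b)\in\UU$.
\item[(A2)] $W$ is a finite-dimensional Wiener process on a stochastic basis satisfying the usual conditions. Each component of $G$ is a bounded continuous map from $[0,T]\times H$ to $H\cap H^5(\OO)$, Lipschitz in the second variable uniformly in $t$.
\item[(A3)] The data $u_0\in H$ and $y_d\in L^2(\OO_T)$ are deterministic, $\curl u_0\in L^\infty$, $\lambda_1,\lambda_2\ge0$, $\alpha\in\R$ and $0<\nu\le1$.
\end{itemize}
No smallness is required, and $G=0$ is allowed. Constants $C$ depend on these data but never on $\nu$, on the control or on the basis.

Write $y=u+\NN a$ with $u\in H$, and $\omega=\curl u$. On $\Gamma$ we have $2D(y)n\cdot\tau=\omega+2\partial_\tau a-2\kappa y_\tau$. Hence the slip condition reads
\begin{equation}\label{g}
\omega=g:=\gamma(c)+ku_\tau,\qquad k=2\kappa-\alpha,\qquad \gamma(c)=b-2\partial_\tau a+k(\NN a)_\tau .
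\end{equation}
The map $\gamma$ is linear and continuous into $C(\Gamma)$, so $\gamma(\UU)$ is bounded and equicontinuous. The variational formulation of \cite{CC24,CC25} takes the following form.

\begin{definition}
The state for the control $c$ is the adapted process $u$, with paths in $C([0,T];H)\cap L^2(0,T;V)$, such that for all $t$ and $\varphi\in V$
\begin{equation}\label{weak}
(u(t)-M(t)-u_0,\varphi)=-\int_0^t\Big[(\omega y^\perp,\varphi)+\nu(\omega,\curl\varphi)-\nu\int_\Gamma g\varphi_\tau\Big]ds,
\end{equation}
where $M(t)=\int_0^tG(s,u)\,dW_s$.
\end{definition}

No time derivative of the control occurs in \eqref{weak}. The field $\NN a$ is bounded, and the boundary term is of lower order by the trace inequality. Existence and pathwise uniqueness therefore follow, as for the usual 2D system, from the theory of locally monotone equations \cite[Theorem 5.1.3]{LR}. For a given smooth path $M$, equation \eqref{weak} is also uniquely solvable as a deterministic problem, by Galerkin's method.

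Put $Z=\curl M$, $\xi=\omega-Z$ and $q=\nu\Delta Z-y\cdot\nabla Z$. Taking $\varphi=\nabla^\perp\Psi$ we find, for $\Psi\in L^2(0,T;H^2\cap H^1_0)\cap H^1(0,T;L^2)$,
\begin{equation}\label{vort}
(\xi,\Psi)\Big|_s^t=\int_s^t\Big[(\xi,\partial_t\Psi+y\cdot\nabla\Psi+\nu\Delta\Psi)+(q,\Psi)-\nu\int_\Gamma(g-Z)\partial_n\Psi\Big].
\end{equation}
This identity remains true if a smooth function of $x$ alone is subtracted from $Z$ throughout. Finally, setting
\[
\ell(c)=\tfrac12\|\NN a\|_2^2+\tfrac12\int_\Gamma(\lambda_1a^2+\lambda_2b^2),
\]
we have
\begin{equation}\label{cost2}
J^\nu(c)=\E\int_0^T\Big[\tfrac12\|u-y_d\|_2^2-(\NN a,y_d)+\ell(c)\Big]dt .
\end{equation}

\section{Estimates independent of the viscosity}\label{s3}

The next bound uses the maximum principle for the vorticity, as in \cite{CMR,CC13}.

\begin{proposition}\label{apriori}
Let $c:[0,T]\to\UU$ be measurable, and let $M\in C([0,T];H\cap C^3(\overline\OO))$ with $M(0)=0$. Put $m=1+\sup_t\|M(t)\|_{C^3}$. Then the solution of \eqref{weak} satisfies
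\begin{equation}\label{bound}
\sup_t\big(\|\omega(t)\|_\infty+\|u(t)\|_2\big)+\|\partial_t(u-M)\|_{L^\infty(0,T;V')}\le e^{Cm}.
\end{equation}
\end{proposition}

\begin{proof}
Replace $ku_\tau$ in $g$ by its truncation at height $j$. This is a Lipschitz modification of the boundary term, so the modified problem is uniquely solvable and satisfies \eqref{vort}. It suffices to prove \eqref{bound} for it, with $C$ independent of $j$. Indeed, by \eqref{LL} the truncation is then inactive for large $j$.

\textit{Step 1. The vorticity.} For $0\le\chi\in C_c^\infty((0,t)\times\OO)$, solve
\[
-\partial_s\Psi-y\cdot\nabla\Psi-\nu\Delta\Psi=\chi,\qquad\Psi|_\Gamma=0,\qquad\Psi(t)=0 .
\]
Since $y\in L^4(\OO_T)$, the solution is admissible in \eqref{vort}. It is nonnegative, so integration over $\OO$ gives
\[
\|\Psi(s)\|_1+\nu\int_s^t\!\!\int_\Gamma|\partial_n\Psi|\le\|\chi\|_{L^1}.
\]
Nash's estimate for divergence free drifts gives $\int_0^t\|\Psi\|_2\,ds\le C_\nu\|\chi\|_{L^1}$. As $g$ is bounded and $q\in L^\infty(0,T;L^2)$, identity \eqref{vort} shows that $\xi$ is bounded. Hence $y$ and $q$ are bounded, and the same identity now yields
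\[
\|\xi(t)\|_\infty\le\|\curl u_0\|_\infty+\|g-Z\|_{L^\infty((0,t)\times\Gamma)}+\int_0^t\|q\|_\infty\,ds .
\]
Let $Q(t)=\sup_{s\le t}\|\omega\|_\infty$, $E(t)=\sup_{s\le t}\|u-M\|_2$ and $Y=Q+E+m$. By \eqref{LL} and interpolation, $\|u\|_\infty\le\delta Q+C_\delta(E+m)$ for every $\delta>0$. Choosing $\delta$ small, we obtain
\begin{equation}\label{Q}
Q(t)\le C(E(t)+m)+Cm\int_0^tY\,ds .
\end{equation}

\textit{Step 2. The energy.} Test \eqref{weak} with $u-M$. We have
\[
(\omega y^\perp,u-M)=(\omega(M+\NN a)^\perp,u-M),\qquad -\nu(\omega,\omega-Z)\le Cm^2,
\]
and the boundary term is at most $CY^2$. Thus $E(t)^2\le C+Cm\int_0^tY^2ds$. Put $S=\sup_te^{-\beta mt}Y(t)$ with $\beta\ge1$. The last inequality and \eqref{Q} give $S\le Cm+C\beta^{-1/2}S$. For a fixed large $\beta$ we conclude that $Y\le e^{Cm}$. The bound on the time derivative is then read from \eqref{weak}.
\end{proof}

By (A2), the martingales $M$ have uniformly bounded quadratic variation rate in $H^5$. Hence
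\begin{equation}\label{moments}
\E e^{pm}\le C_p\qquad\text{for every }p<\infty,
\end{equation}
and by Kolmogorov's criterion their laws are tight in $C([0,T];C^3(\overline\OO))$. When $M$ ranges over a compact set, \eqref{bound}, \eqref{LL} and the Arzel\`a--Ascoli theorem confine $u$ to a compact subset of $C(\overline{\OO_T})$. So the states are tight in that space and have all moments, uniformly in $\nu$ and $c$.

\section{The boundary layer cell problem}\label{s4}

Let $B$ be an auxiliary real Brownian motion, with probability $\mathsf P$ and expectation $\sE$. Fix an interval $I=[t,t+h]$, a measurable function $c:I\to\UU$ and a point $z\in\Gamma$. Define
\begin{equation}\label{XR}
X_s=-\int_t^sa(r,z)\,dr+\sqrt{2\nu}\,B_{s-t},\qquad R_s=\min_{s\le r\le t+h}X_r .
\end{equation}
One may think of $dR_s$ as the amount of fluid that enters at time $s$ and does not return to the wall during $I$.

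The function $\Phi(s,r)=\mathsf P(X_s-R_s<r)$ is nondecreasing in $r$. It is the bounded solution of
\begin{equation}\label{Phi}
\Phi_s-a(s,z)\Phi_r+\nu\Phi_{rr}=0\quad(r>0),\qquad\Phi(s,0)=0,\qquad\Phi(t+h,r)=1 .
\end{equation}
Away from $s=t+h$, the function $1-\Phi$ belongs to $L^2_sH^2_r\cap H^1_sL^2_r$, and it has Gaussian decay in $r$. Integration of \eqref{Phi} in $r$ gives
\begin{equation}\label{mu}
\int_0^\infty(1-\Phi)\,dr=\sE(X_s-R_s),\qquad \mu(s):=\nu\Phi_r(s,0)=\frac d{ds}\,\sE R_s\ge0 .
\end{equation}
We define the vorticity flux over the interval $I$ by
\[
F_I^\nu[c](z)=\frac1h\int_I\gamma(c(s))(z)\;d\,\sE R_s .
\]

Now let $c:\R\to\UU$ be measurable and periodic with period $P$, and denote time averages by a bar. If $\bar a(z)\ge0$, put $F[c](z)=0$. If $\bar a(z)<0$, take $\nu=1$ and $t=0$ in \eqref{XR} and put
\begin{equation}\label{cell}
F[c](z)=\frac1P\int_0^P\gamma(c(s))(z)\;d\,\sE R^\infty_s,\qquad R_s^\infty=\inf_{r\ge s}X_r .
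\end{equation}
The measure $d\,\sE R_s^\infty$ is nonnegative and periodic, with mass $P\bar a^-(z)$ in each period. It is absolutely continuous by \eqref{mu} and \eqref{compare} below. In particular $|F[c]|\le C\bar a^-$.

\begin{definition}
The effective control set $\EE$ is the closure in $C^1(\Gamma)\times C(\Gamma)\times\R$ of the triples
\[
e[c]=\big(\bar a,\ F[c],\ \overline{\ell(c)}\big),\qquad c:\R\to\UU\ \text{ measurable and periodic.}
\]
\end{definition}

Constant controls give the \emph{ordinary} elements $e(c)=(a,a^-\gamma(c),\ell(c))$, $c\in\UU$. Lemma \ref{window} below shows that the functions $F[c]$ are equicontinuous, so $\EE$ is compact.

\begin{lemma}\label{blocks}
Let $X,X'$ be continuous on $I$, with future minima $R,R'$ as in \eqref{XR}. Divide $I$ into intervals $I_j$, and let $\Delta_j$ denote the increment over $I_j$. Then
\[
\sum_j|\Delta_j(R'-R)|\le3\sum_j\operatorname{osc}_{I_j}(X'-X).
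\]
\end{lemma}

\begin{proof}
We change one interval at a time. So assume that $X'=X$ before $I_j=[s_0,s_1]$ and that $X'-X$ is constant after it. Let $\eps$ be the oscillation on $I_j$. Then $|R'-R|\le\eps$ on $I$, so $I_j$ contributes at most $2\eps$. Later intervals contribute nothing. For $s\le s_0$ we have $R_s=\min(\min_{[s,s_0]}X,R_{s_0})$, and likewise for $R'$. Hence $R'-R$ is monotone and of one sign there, and the earlier intervals contribute at most $\eps$.
\end{proof}

\begin{lemma}\label{window}
Let $\nu\le h$, let $\bar a_I$ be the mean of $a$ over $I$, and put
\[
\eta_I=\frac1h\sup_{s\in I}\Big\|\int_t^s(a-\bar a_I)\Big\|_\infty+\sqrt{\nu/h}.
\]
\begin{itemize}
\item[(a)] We have $\sE(X_s-R_s)\le Ch$ on $I$, and
\[
\Big|\frac1h\int_I\mu-\bar a_I^-(z)\Big|+\Big|\frac1h\,\sE(X_t-R_t)-\bar a_I^+(z)\Big|\le C\eta_I .
\]
\item[(b)] The functions $F_I^\nu[c]$ are bounded and equicontinuous on $\Gamma$, uniformly in $\nu$, $I$ and $c$.
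\item[(c)] Let $\tilde c$ be the periodic extension of $s\mapsto c(t+\nu s)$, $0\le s<h/\nu$. Then $\|F_I^\nu[c]-F[\tilde c]\|_\infty\le C\eta_I$. Moreover, for every periodic $c$ and fixed $I$, $F_I^\nu[c(\cdot/\nu)]\to F[c]$ uniformly as $\nu\to0$.
\item[(d)] Let $c$ be $\Lambda$-Lipschitz in time, $\nu'\le\nu\le1/\Lambda$ and $h\ge\nu^{1/3}\Lambda^{-2/3}$. Then $\|F_I^\nu[c]-F_I^{\nu'}[c]\|_\infty\le C(\nu\Lambda)^{1/3}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $\sE\sup_{s\in I}|X_s+(s-t)\bar a_I(z)|\le Ch\eta_I$ and $\eta_I\le C$. It remains to compute $R$ for the linear path.

(b) Refining the partition in Lemma \ref{blocks} shows that the measures $dR$ at two points $z,z'$ differ in total variation by at most $3\int_I|a(s,z)-a(s,z')|\,ds$. Combine this with (a) and the equicontinuity of $\gamma(\UU)$.

(c) By Brownian scaling it suffices to take $\nu=1$, a $P$-periodic control and an interval $[s_0,s_1]$ of length $S\ge1$. Put $U=-\bar a(z)$ and $A=\sup_s\|\int_0^s(a-\bar a)\|_\infty$. If $U>0$, then on $[s_0,s_1]$
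\begin{equation}\label{compare}
R_s^\infty=\min(R_s,R_{s_1}^\infty).
\end{equation}
Thus $dR-dR^\infty$ is a nonnegative measure of mass at most $X_{s_1}-R^\infty_{s_1}$. The expectation of this mass is at most
\[
2A+\sE\sup_{r\ge0}(-Ur-\sqrt2B_r)=2A+1/U .
\]
If $U\ge S^{-1/2}$, the two fluxes therefore differ by at most $C(A/S+S^{-1/2})$. An additional error $CP/S$ occurs only when $S$ is not a multiple of $P$. If $U<S^{-1/2}$, both fluxes are bounded by $C(A/S+S^{-1/2})$, as in (a). Both assertions follow.

(d) Divide $I$ into intervals of length between $\beta/2$ and $\beta$, where $\beta=\nu^{1/3}\Lambda^{-2/3}$. Freezing $\gamma(c)$ on each of them changes either flux by at most $C\Lambda\beta$. Use the same $B$ for both viscosities. By Lemma \ref{blocks}, the frozen fluxes differ by at most $C\sqrt{\nu/\beta}$.
\end{proof}

\section{The effective control problem}\label{s5}

An \emph{effective control} is a progressively measurable process $e=(a,F,\ell)$ with values in $\EE$. It drives the Euler equations with normal velocity $a$ and incoming vorticity flux $F+a^-ku_\tau$. We now make this precise.

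Let $u\in C([0,T];H)$ have bounded vorticity $\omega$, put $y=u+\NN a$, and suppose that
\begin{equation}\label{E1}
(u(t)-M(t)-u_0,\varphi)=-\int_0^t(\omega y^\perp,\varphi)\,ds\qquad\text{for all }\varphi\in H .
\end{equation}
For Lipschitz functions $\psi$ on $\overline{\OO_T}$, set
\[
\mathcal L_{s,t}(\psi)=(\omega-Z,\psi)\Big|_s^t-\int_s^t\big[(\omega-Z,\partial_t\psi)+(\omega y,\nabla\psi)\big].
\]
By \eqref{E1}, this vanishes if $\psi=0$ on $\Gamma$. We may therefore replace $\psi$ by $\psi\,(1-d/\eps)^+$ and let $\eps\to0$. We obtain
\[
|\mathcal L_{s,t}(\psi)|\le\sup_{[s,t]}\|\omega\|_\infty\int_s^t\!\!\int_\Gamma|a\psi| .
\]
Hence there is a unique function $f\in L^\infty(\Gamma_T)$, the \emph{influx}, such that
\begin{equation}\label{flux}
\mathcal L_{s,t}(\psi)=\int_s^t\!\!\int_\Gamma f\psi,\qquad |f|\le|a|\sup_{[s,t]}\|\omega\|_\infty\ \text{ on }(s,t)\times\Gamma .
\end{equation}

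\begin{definition}\label{effstate}
A state for the effective control $e$ is an adapted process $u$ with paths in $C([0,T];H)$ and almost surely bounded vorticity, which satisfies \eqref{E1} with $M=\int_0^\cdot G(s,u)\,dW_s$ and
\begin{equation}\label{E2}
f=F+a^-ku_\tau\qquad\text{a.e. on }\{a<0\}.
\end{equation}
Its cost is
\[
J(e)=\E\int_0^T\Big[\tfrac12\|u-y_d\|_2^2-(\NN a,y_d)+\ell\Big]dt .
\]
We denote by $v^*$ the infimum of $J$ over all stochastic bases and all effective controls on them.
\end{definition}

For $e=e(c)$, condition \eqref{E2} is the slip condition \eqref{g} on the inflow region. So the Euler control problem is
\[
J^0(c)=J(e(c)),\qquad v^0=\inf_cJ^0(c).
\]
The infima $v^\nu$ and $v^0$ are taken on the given basis. Existence of effective states is proved in Section \ref{s6}. For uniqueness we need test functions of bounded variation that avoid the outflow.

\begin{lemma}\label{test}
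There are constants $c_0,C>0$, depending only on $\OO$, with the following property. Let $Y$ be a vector field on $[t_0,t]\times\R^2$, measurable in time and $C^1$ in space, with $(t-t_0)\sup_s\|Y(s)\|_{C^1}\le c_0$. Let $\phi\in C_c^\infty(\R^2)$ with $\|\phi\|_{W^{1,1}}\le1$. Then there are uniformly bounded Lipschitz functions $\psi_j$ on $[t_0,t]\times\overline\OO$ such that
\[
\partial_s\psi_j+Y\cdot\nabla\psi_j=0,\qquad\psi_j(t)=\phi,\qquad\|\psi_j(s)\|_{W^{1,1}(\OO)}\le C,
\]
and $\psi_j\to0$ a.e. on the part of the lateral boundary where $Y\cdot n>0$.
\end{lemma}

\begin{proof}
Let $\mathcal X_{s,r}$ be the flow of $Y$. It is within $Cc_0$ of the identity in $C^1$. Put
\[
\psi_j(s,x)=\phi(\mathcal X_{s,t}x)\,e^{-\Theta_j(s,x)},\qquad\Theta_j(s,x)=j\int_s^t\big(d^-(\mathcal X_{s,r}x)\big)^2dr .
\]
The transport equation holds in $\overline\OO$ because $d^-=0$ there. Let $s$ be a Lebesgue time of $Y$, and suppose that $Y(s,z)\cdot n>0$. The trajectory from $(s,z)$ then leaves $\overline\OO$ at once, so $\Theta_j(s,z)\to\infty$.

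It remains to bound $\int_\OO|\phi\circ\mathcal X_{s,t}|\,|\nabla e^{-\Theta_j}|$. Fix a small $r_0$, and then take $c_0$ much smaller. The function $\Theta_j$ vanishes outside the collar $\{z-\rho n(z):z\in\Gamma,\ 0\le\rho\le r_0\}$. In the collar,
\[
|\nabla(d\circ\mathcal X_{s,r})-\nabla d|\le1/3\qquad\text{for all }r.
\]
Since $-\nabla\Theta_j$ is a nonnegative combination of the vectors $\nabla(d\circ\mathcal X_{s,r})$, we get $|\nabla e^{-\Theta_j}|\le2\,\partial_\rho e^{-\Theta_j}$. Thus $|\nabla e^{-\Theta_j}|$ has integral at most $2$ on each normal segment. The quantity to be bounded is therefore at most
\[
C\int_\Gamma\sup_{0\le\rho\le r_0}|\phi\circ\mathcal X_{s,t}|(z-\rho n)\,dz\le C\|\phi\circ\mathcal X_{s,t}\|_{W^{1,1}(\OO)}\le C.\qedhere
\]
\end{proof}

\begin{proposition}\label{unique}
Two states for the same effective control and the same Wiener process coincide.
\end{proposition}

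\begin{proof}
Let $u^1,u^2$ be the states, and put $w=u^1-u^2$, $\xi=\curl w$ and $N(t)=N(w(t))$. Let $\sigma\le T$ be the first time at which $\|\omega^i\|_\infty+\|u^i\|_2$ exceeds a large number $K$ for some $i$. Almost surely $\sigma=T$ for large $K$, so it suffices to work on $[0,\sigma]$. In this proof constants may depend on $K$.

\textit{Step 1. A short time step.} Let $0<\eps\le1/e$ and $L=\log\frac1\eps$. Extend $y^1$ to the plane and mollify it in space at scale $\eps$. By \eqref{LL}, the resulting field $Y$ satisfies
\[
\|Y\|_\infty\le C,\qquad\|\nabla Y\|_\infty\le CL,\qquad\|Y-y^1\|_{L^\infty(\OO)}\le C\eps L .
\]
Put $\delta=c_1/L$, with $c_1$ small enough for Lemma \ref{test} to apply on intervals of length $\delta$. Fix $t_0\le t\le(t_0+\delta)\wedge\sigma$. Let $\widetilde M$ be the increment of $M^1-M^2$ from time $t_0$, and $\widetilde Z=\curl\widetilde M$. Subtracting the identities \eqref{flux} for $\psi_j$, path by path, gives
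\begin{multline*}
(\xi(t)-\widetilde Z(t),\phi)=(\xi(t_0),\psi_j(t_0))+\int_{t_0}^t\big(\xi(y^1-Y)+\omega^2w+\widetilde ZY,\nabla\psi_j\big)\\
+\int_{t_0}^t\!\!\int_\Gamma(f^1-f^2)\psi_j .
\end{multline*}
By \eqref{flux} and \eqref{E2},
\[
|f^1-f^2|\le C|w|+2Ka^+\le C|w|+C\eps L+2K(Y\cdot n)^+ .
\]
The contribution of the last term tends to zero as $j\to\infty$. The trace inequality in $W^{1,1}$ then yields, with suprema over $[t_0,t]$,
\[
\|\xi(t)\|_*\le C\big(N(t_0)+\sup\|\widetilde M\|_{C^1}+\delta\eps L+\delta\sup\|w\|_\infty\big).
\]
For a curl free $\varphi\in H$ we have, by \eqref{LL},
\[
|(\omega^1(y^1)^\perp-\omega^2(y^2)^\perp,\varphi)|\le C(\|\xi\|_*+\|w\|_2)\|\varphi\|_2 .
\]
Hence \eqref{E1} and \eqref{log} give
\[
\|\Pi w(t)\|_2\le N(t_0)+C\sup\|\widetilde M\|_{C^1}+C\delta\sup N .
\]
By \eqref{log} again, $\delta\|w\|_\infty\le C(c_1N+\eps)$. For $c_1$ small the terms with $\sup N$ are absorbed, and
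\begin{equation}\label{step}
\sup N\le C\big(N(t_0)+\eps+\sup\|\widetilde M\|_{C^1}\big).
\end{equation}

\textit{Step 2. Iteration.} Let $n_i^2=\E\sup_{t\le i\delta\wedge\sigma}N(t)^2$. By Doob's inequality in $H^5$, (A2) and \eqref{log}, the last term of \eqref{step} on the interval $[i\delta\wedge\sigma,(i+1)\delta\wedge\sigma]$ has $L^2(\Omega)$ norm at most $C\sqrt\delta\,n_{i+1}$. Decreasing $c_1$ once more, we get
\[
n_{i+1}\le C_1(n_i+\eps),
\]
where $C_1\ge2$ and $c_1$ do not depend on $\eps$. Since $n_0=0$, it follows that $n_i\le C_1^{i+1}\eps$. The time $T_*=c_1/(2\log C_1)$ is reached in at most $1+T_*L/c_1$ steps, and there $n_i\le C_1^2\eps^{1/2}$. Letting $\eps\to0$ gives $w=0$ on $[0,T_*\wedge\sigma]$. Finitely many repetitions complete the proof.
\end{proof}

\section{Passage to the limit}\label{s6}

The next proposition is deterministic. It shows that the cell problem describes every way in which viscosity can act on the limit.

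\begin{proposition}\label{limit}
Let $\nu_n\to0$, and let $u_n$ solve \eqref{weak} with data $\nu_n,c_n,M_n$. Suppose that $M_n\to M$ in $C([0,T];C^3)$ and $u_n\to u$ uniformly. Suppose also that the time primitives of $(a_n,\ell(c_n))$ converge uniformly to those of $(a,\ell)$.

Then $u$ satisfies \eqref{bound} and \eqref{E1}. Let $f$ be its influx and put $F=(f-a^-ku_\tau)1_{\{a<0\}}$. For a.e. $t$ we have $(a,F,\ell)(t)\in\EE$ and
\begin{equation}\label{char}
\lim_{h\to0}\limsup_{n\to\infty}\big\|F^{\nu_n}_{[t,t+h]}[c_n]-F(t)\big\|_\infty=0 .
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1. The interior equation.} By \eqref{bound} the vorticities are uniformly bounded, and constants below may depend on that bound. So $(\omega_n(s)-\omega(s),\phi)\to0$, uniformly in $s$ and for $\phi$ in compact subsets of $L^2$. The fields $\NN a_n(s)$ lie in a compact subset of $C(\overline\OO)$, and $a_n\rightharpoonup a$ in $L^2(\Gamma_T)$. Hence $\omega_ny_n\rightharpoonup\omega y$ in $L^2(\OO_T)$. This proves \eqref{E1}, and \eqref{bound} passes to the limit.

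\textit{Step 2. The boundary layer.} Let $t$ be a Lebesgue point of $(a,\ell,f)$, viewed as a function with values in $C(\Gamma)\times\R\times L^1(\Gamma)$. Put $I=[t,t+h]$. We write $o(1)$ for any quantity whose absolute value has $\lim_{h\to0}\limsup_n$ equal to zero. For the control $c_n$ we then have
\begin{equation}\label{leb}
\eta_I+\|\bar a_{n,I}-a(t)\|_\infty=o(1).
\end{equation}
If $a(t,z)\ge0$, Lemma \ref{window}(a) gives $F_I^{\nu_n}[c_n](z)=o(1)$.

Now let $a(t,z)<0$, with $z$ a Lebesgue point of $f(t,\cdot)$. Fix a small $\rho$ and put $\psi(x)=\psi_0((x-z)/\rho)$. Here $\psi_0$ is smooth and supported in the unit ball, with $0\le\psi_0\le1$ and $\psi_0(0)=1$. Let $\Phi$ solve \eqref{Phi} with viscosity $\nu_n$ and drift $-a_n(s,z)$.

We use \eqref{vort} on $I$ with the test function $\Psi=\psi(x)\Phi(s,d(x))$, and with $Z_n$ replaced by $Z_n-Z_n(t)$. This is justified by working first on $[t,t+h-\eps]$ and letting $\eps\to0$. We have $-\nu_n\partial_n\Psi=\mu\psi$ on $\Gamma$, and
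\begin{multline*}
(\partial_s+y_n\cdot\nabla+\nu_n\Delta)\Psi=\Phi\,(y_n\cdot\nabla\psi+\nu_n\Delta\psi)\\
+\Phi_r\big[\psi\,(y_n\cdot\nabla d+a_n(s,z))+\nu_n\psi\Delta d+2\nu_n\nabla\psi\cdot\nabla d\big].
\end{multline*}
The errors are estimated as follows.
\begin{itemize}
\item The function $y_n\cdot\nabla d+a_n(s,z)$ vanishes at $z$, so by \eqref{LL} it is $O(\rho^{1/2})$ on the support of $\psi$. Since $\Phi_r\ge0$ and $\int\Phi_r\,dr=1$, it contributes $O(h\rho^{3/2})$.
\item The terms with a factor $\nu_n$ in the last display contribute $h\,o(1)$.
\item The terms containing $q$ or $Z_n-Z_n(t)$ contribute $h\,o(1)$. Indeed, $\int_I\mu\le Ch$, and the $M_n$ are equicontinuous in $C^3$.
\item Replacing $\Phi$ by $1$ in $\Phi\,y_n\cdot\nabla\psi$ costs $O_\rho(h^2)$, by \eqref{mu} and Lemma \ref{window}(a).
\item At the initial time, $|(\omega_n(t),\psi(1-\Phi(t,d)))|\le C\,\sE(X_t-R_t)=h\,o(1)$. This uses \eqref{leb} and $a(t,z)<0$.
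\end{itemize}
Therefore
\[
\frac1h\Big[(\omega_n-Z_n,\psi)\Big|_t^{t+h}-\int_I(\omega_ny_n,\nabla\psi)\Big]=\frac1h\int_I\mu(s)\int_\Gamma g_n\psi\;ds+O(\rho^{3/2})+o(1).
\]
By Step 1 and \eqref{flux}, the left side equals $\int_\Gamma f(t)\psi+o(1)$. On the boundary portion of the support of $\psi$, the function $g_n(s,\cdot)$ differs from $\gamma(c_n(s))(z)+(ku_\tau)(t,z)$ by at most $\beta(\rho)+o(1)$. Here $\beta(\rho)\to0$ as $\rho\to0$, uniformly in $n$ and $h$. Divide by $\int_\Gamma\psi$, which is of order $\rho$, and use Lemma \ref{window}(a):
\[
\Big|F_I^{\nu_n}[c_n](z)+(a^-ku_\tau)(t,z)-\frac{\int_\Gamma f(t)\psi}{\int_\Gamma\psi}\Big|\le C(\beta(\rho)+\rho^{1/2})+o(1).
\]
Letting $\rho\to0$, we obtain $F_I^{\nu_n}[c_n](z)=F(t,z)+o(1)$.

\textit{Step 3. Conclusion.} The last relation holds for a.e. $z\in\Gamma$. By Lemma \ref{window}(b), $F(t)$ has a continuous representative and \eqref{char} holds. Let $\tilde c_n$ be the periodic controls of Lemma \ref{window}(c). Then \eqref{leb} and \eqref{char} give $e[\tilde c_n]=(a,F,\ell)(t)+o(1)$ in the uniform norm. As $\EE$ is compact, $(a,F,\ell)(t)\in\EE$.
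\end{proof}

We now add the randomness. For viscosities $\nu_n\to0$ and controls $c_n$, consider the continuous processes
\[
\Xi_n=\Big(W,\ M_n,\ u_n,\ \int_0^\cdot c_n,\ \int_0^\cdot\ell(c_n)\Big).
\]

\begin{lemma}\label{law}
The laws of $\Xi_n$ are tight. If they converge along a subsequence, the limit consists of a Wiener process, the primitives determining $(a,\ell)$, and a state $u$ with its martingale $M$, for the effective control $e=(a,F,\ell)$ of Proposition \ref{limit}. Moreover $J^{\nu_n}(c_n)\to J(e)$ along that subsequence.

The same holds jointly if one appends a second state driven by the same $W$, or primitives of progressively measurable processes with values in a fixed compact set.
\end{lemma}

\begin{proof}
Tightness follows from Section \ref{s3} and the compactness of the closed convex hull of $\UU$. By Skorokhod's theorem we may assume almost sure convergence. The controls are recovered as derivatives, and \eqref{weak} is preserved. So Proposition \ref{limit} applies to almost every path.

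Use the augmented filtration generated by all the limit processes. By \eqref{moments} and the continuity of $G$, the martingale properties of $(W,M_n)$ and their joint quadratic variations pass to the limit. Hence the limit $W$ is a Wiener process and $M=\int G(s,u)\,dW_s$. For smooth $\psi$, the process $\mathcal L_{0,t}(\psi)$ is adapted and equals $\int_0^t\int_\Gamma f\psi$. Taking left derivatives gives a progressively measurable version of $e$. Finally, the costs \eqref{cost2} converge by uniform integrability.
\end{proof}

We call an effective control \emph{simple} if it has two properties. It is constant and $\mathcal F_{t_i}$-measurable on each interval $(t_i,t_{i+1}]$ of a deterministic partition. It takes finitely many values, each of the form $e[c^j]$ with $c^j$ periodic. Fixing one $c^j$ for each value, we associate with it the controls
\begin{equation}\label{recovery}
c_\nu(t)=c^j(t/\nu)\qquad\text{whenever }e(t)=e[c^j].
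\end{equation}
Every effective control is a limit of simple ones in $L^1(\Omega\times(0,T))$. To see this, approximate it by elementary processes and project these on finite nets of triples $e[c]$.

\begin{proposition}\label{recover}
On any stochastic basis the following statements hold.
\begin{itemize}
\item[(a)] Every effective control has a unique state, which satisfies \eqref{bound}. The cost $J$ is continuous for convergence in $L^1(\Omega\times(0,T))$.
\item[(b)] If $e$ is simple, then $J^\nu(c_\nu)\to J(e)$ as $\nu\to0$.
\item[(c)] If the paths of a control $c$ have a common Lipschitz constant, then $J^\nu(c)\to J^0(c)$.
\end{itemize}
\end{proposition}

\begin{proof}
We use the criterion of Gy\"ongy and Krylov \cite[Lemma 1.1]{GK}. A sequence in a Polish space converges in probability if, for every pair of subsequences, the joint laws have a limit point carried by the diagonal.

For (b), apply Lemma \ref{law} jointly to two sequences of viscosities, and append the primitive of $e$. This primitive takes finitely many values in path space, so its almost surely convergent copies are eventually constant. By periodicity, \eqref{char} and Lemma \ref{window}(c), both limits are states for the limiting copy of $e$. They agree by Proposition \ref{unique}. Thus the viscous states converge in probability on the original basis, and so do their martingales. Proposition \ref{limit}, applied along an almost surely convergent subsequence, shows that the limit is a state for $e$. It satisfies \eqref{bound}, and the costs converge.

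The proof of (c) is the same. The copies of $c$ converge uniformly. Continuity in time, Lemma \ref{window}(a) and \eqref{char} then give $F=a^-\gamma(c)$.

For (a), let $e_j\to e$ in $L^1$, where each $e_j$ has a state $u_j$ satisfying \eqref{bound}. These states are tight. Equation \eqref{E1} passes to the limit as in Proposition \ref{limit}, and hence the influxes converge weakly-$*$. Since $|F_j|\le Ca_j^-$, condition \eqref{E2} is equivalent to
\[
|f_j-F_j-a_j^-k(u_j)_\tau|\le a_j^+\sup_t\|\omega_j\|_\infty .
\]
This inequality also passes to the limit, because $a_j$ and $F_j$ converge strongly. The argument used for (b) now shows that $u_j$ converges in probability to a state for $e$, and that $J(e_j)\to J(e)$. Taking the $e_j$ simple gives existence. Taking them arbitrary then gives continuity.
\end{proof}

\section{Main result. Inviscid limit of the control problem}\label{s7}

\begin{theorem}\label{main}
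Assume \textup{(A1)--(A3)}. Then
\[
\lim_{\nu\to0}v^\nu=v^*,
\]
and the infimum $v^*$ is attained. Moreover:
\begin{itemize}
\item[(a)] Let $\nu_n\to0$ and $J^{\nu_n}(c_n)-v^{\nu_n}\to0$. Along a subsequence, the states $u_n$ converge in law in $C(\overline{\OO_T})$ to the state of an optimal effective control.
\item[(b)] For every $\eps>0$ there is a simple effective control, adapted to $W$ and independent of $\nu$, whose associated controls \eqref{recovery} satisfy $J^\nu(c_\nu)\le v^\nu+\eps$ for all small $\nu$.
\end{itemize}
\end{theorem}

\begin{proof}
\textit{Step 1. Lower bound.} Let $\nu_n$ and $c_n$ be as in (a). By Lemma \ref{law}, along a subsequence $v^{\nu_n}\to J(e)$ for some effective control $e$. Hence $\liminf_{\nu\to0}v^\nu\ge v^*$.

\textit{Step 2. Upper bound.} By Proposition \ref{recover}(a), some basis carries a simple control $e$ with $J(e)\le v^*+\eps/2$. We transfer it to the given basis.

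Let $j_i$ be the index of the value of $e$ on $(t_i,t_{i+1}]$. The increments of $W$ after $t_i$ are independent of $\mathcal F_{t_i}$. So the conditional law of $j_i$, given $W$ and the earlier indices, depends only on $W|_{[0,t_i]}$ and those indices. We can therefore realize the law of $(W,e)$ by choosing each $j_i$ as a function of $W|_{[0,t_i]}$ and of a vector $\zeta$ of uniform variables independent of $W$. For each fixed $\zeta$ this defines a simple control $e^\zeta$ adapted to $W$.

By pathwise uniqueness, the viscous state for \eqref{recovery} is a measurable function of $W$ and the indices. Hence $J^\nu(c_\nu)=\int J^\nu(c_\nu^\zeta)\,d\zeta$. The costs are uniformly bounded, so Proposition \ref{recover}(b) gives $J(e)=\int J(e^\zeta)\,d\zeta$. Choose $\zeta$ with $J(e^\zeta)\le J(e)$. Then
\[
\limsup_{\nu\to0}v^\nu\le\lim_{\nu\to0}J^\nu(c_\nu^\zeta)=J(e^\zeta)\le v^*+\eps/2 .
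\]
As $\eps$ is arbitrary, $v^\nu\to v^*$, and (b) follows. The control found in Step 1 then has cost $v^*$. This proves (a) and the existence of a minimizer.
\end{proof}

The second theorem says when the Euler equations can be trusted. Let $\mathcal A_\Lambda$ be the set of controls whose paths are $\Lambda$-Lipschitz from $[0,T]$ to $C^1(\Gamma)\times C(\Gamma)$.

\begin{theorem}\label{slow}
If $\nu\Lambda_\nu\to0$ as $\nu\to0$, then
\[
\sup_{c\in\mathcal A_{\Lambda_\nu}}|J^\nu(c)-J^0(c)|\to0 .
\]
If in addition $\UU$ is convex and $\Lambda_\nu\to\infty$, then $\inf_{\mathcal A_{\Lambda_\nu}}J^\nu\to v^0$.
\end{theorem}

\begin{proof}
We may assume that $\Lambda_\nu\ge1$. Let $\nu_n\to0$ and $c_n\in\mathcal A_{\Lambda_{\nu_n}}$. By Proposition \ref{recover}(c), there are $\nu_n'\le\nu_n$ with $|J^{\nu_n'}(c_n)-J^0(c_n)|\le1/n$. Apply Lemma \ref{law} jointly to $(\nu_n,c_n)$ and $(\nu_n',c_n)$. The two limiting effective controls have the same $a$ and $\ell$. By Lemma \ref{window}(d) and \eqref{char}, they also have the same $F$. The two limiting states then agree by Proposition \ref{unique}. So $J^{\nu_n}(c_n)-J^{\nu_n'}(c_n)\to0$ along a subsequence, which proves the first assertion.

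Now let $\UU$ be convex, and extend a control $c$ to negative times by a fixed element of $\UU$. The averages $\eps^{-1}\int_{t-\eps}^tc$ belong to $\mathcal A_{C/\eps}$ and converge to $c$ in $L^1$. By Proposition \ref{recover}(a), $\inf_{\mathcal A_\Lambda}J^0\to v^0$ as $\Lambda\to\infty$. The second assertion follows from the first.
\end{proof}

\section{The viscous gap}\label{s8}

Since ordinary controls are effective controls, $v^*\le v^0$. We show that the inequality can be strict, and that the condition $\nu\Lambda_\nu\to0$ in Theorem \ref{slow} cannot be weakened.

Let $\OO=\{\frac12<|x|<1\}$ and $\alpha=2$, and use polar coordinates $(r,\theta)$. Let $\UU$ consist of the pairs $(a,0)$ with
\[
a=-1+p_1\cos\theta+p_2\sin\theta\ \ \text{ on }r=1,\qquad a=2\ \ \text{ on }r=\tfrac12,\qquad p_1^2+p_2^2\le\tfrac14 .
\]
This set is convex and satisfies (A1).

\begin{theorem}\label{gap}
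In this setting, let $T,G,u_0,\lambda_1,\lambda_2$ be arbitrary, subject to \textup{(A2)} and \textup{(A3)}. For every $\Lambda>0$ there are a bounded target $y_d$, independent of time, and deterministic controls $c_\nu\in\mathcal A_{\Lambda/\nu}$ such that
\[
\lim_{\nu\to0}v^\nu\le\lim_{\nu\to0}J^\nu(c_\nu)<v^0 .
\]
\end{theorem}

\begin{proof}
Fluid enters exactly through the outer circle. There $k=0$ and $\gamma(c)=-2\partial_\theta a$.

\textit{Step 1. Circulation.} Let $\mathcal C(t)=\int_{r=1}u_\tau(t)$ for an effective state $u$. Choose a smooth $\psi$ equal to $1$ near the outer circle and to $0$ near the inner one. Then $\nabla^\perp\psi\in H$ and $\mathcal C=(u,\nabla^\perp\psi)+(\omega,\psi)$. Add \eqref{E1} with $\varphi=\nabla^\perp\psi$ to \eqref{flux}, and use \eqref{E2}. The noise contributes a martingale, so
\begin{equation}\label{circ}
\E\,\mathcal C(t)=\mathcal C(0)+\E\int_0^t\!\!\int_{r=1}F .
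\end{equation}
For an ordinary control, $\int_{r=1}F=\int_0^{2\pi}2a\,\partial_\theta a\,d\theta=0$. Thus no inviscid control changes the mean circulation.

\textit{Step 2. A travelling wave.} Let $c$ be the periodic control with $a=-1+\delta\cos(s+\theta)$ on $r=1$, where $0<\delta\le\frac12$. Then $\gamma=2\delta\sin(s+\theta)$. A rotation acts as a time shift, so $F[c]$ is a constant $F_\delta$ on the outer circle. At $\theta=0$,
\[
\sE R_s^\infty-s=\sE\inf_{t\ge0}\big(t+\sqrt2B_t-\delta\sin(s+t)\big).
\]
Let $\vartheta$ be the almost surely unique minimizer of $t+\sqrt2B_t$. The derivative of the infimum at $\delta=0$ is $-\sin(s+\vartheta)$, and the difference quotients are bounded by $1$. Integrating by parts in \eqref{cell} and using dominated convergence, we find
\[
F_\delta=-\frac{\delta}{\pi}\int_0^{2\pi}\cos s\,(\sE R_s^\infty-s)\,ds=\delta^2\,\sE\sin\vartheta+o(\delta^2).
\]
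We use Williams' decomposition \cite{Wil}. The depth $x$ of the minimum of $t+\sqrt2B_t$ is exponential with mean one. Given $x$, the time $\vartheta$ has the law of the first passage of $-t+\sqrt2B_t$ at $-x$. Hence, for $\operatorname{Re}p\ge0$,
\[
\sE e^{-p\vartheta}=\int_0^\infty e^{-x}e^{-x(\sqrt{1+4p}-1)/2}\,dx=\frac2{1+\sqrt{1+4p}} .
\]
Taking $p=-i$ shows that $\sE\sin\vartheta>0$. Fix $\delta$ so small that $F_\delta>0$ and $c$ is $\Lambda$-Lipschitz. Then $c_\nu=c(\cdot/\nu)$ belongs to $\mathcal A_{\Lambda/\nu}$, and $J^\nu(c_\nu)\to J(e[c])$ by Proposition \ref{recover}(b).

\textit{Step 3. The target.} Let $\varphi_\eps=\eps^{-1}1_{\{r>1-\eps\}}e_\theta\in H$, and put $y_d=A\varphi_\eps$ with $A>0$. By Stokes' theorem, $|(u,\varphi_\eps)-\mathcal C|\le2\pi\eps\|\omega\|_\infty$. Using \eqref{bound}, \eqref{moments} and \eqref{circ}, we get for every effective control
\[
J(e)=\frac{A^2T}2\|\varphi_\eps\|_2^2-A\Big[T\mathcal C(0)+\E\int_0^T\!\!\int_0^t\!\!\int_{r=1}F+O(\eps)\Big]+O(1).
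\]
The implied constants do not depend on $e$, $\eps$ or $A$. The triple integral vanishes for ordinary controls, and equals $\pi T^2F_\delta$ for $e[c]$. Therefore
\[
v^0-J(e[c])\ge A(\pi T^2F_\delta-C\eps)-C .
\]
This is positive if we choose first $\eps$ small and then $A$ large.
\end{proof}

\begin{remark}
The results have the following meaning for the design of controls.

a) If the actuators are slow compared with the frequency $1/\nu$, the Euler equations predict the cost of every control with vanishing error.

b) Actuators that reach this frequency can exploit the boundary layer, and their advantage persists at infinite Reynolds number. The set $\EE$ accounts for all of this advantage. Finitely many periodic patterns, switched according to the noise and played at speed $1/\nu$, are almost optimal for all small viscosities.
\end{remark}

\end{document}
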